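# A short proof that prime differential nilalgebras exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pogudin proved that prime differential nilalgebras exist by embedding $k\{x\}/[x^m]$ in a Grassmann algebra. We prove his theorem directly, for every $m\ge 2$. Nilpotency comes from one finite difference, and primality from one symmetrized polynomial. We also give short proofs of the other theorems of his paper, including the embedding. No outside result is used.

## 1. Results and previous work

Let $k$ be a field of characteristic zero and let $m\ge2$. Let $R=k\{x\}=k[x,x',x'',\dots]$, with derivation $\partial$. Let $I=[x^m]$ be the ideal generated by $x^m$ and its derivatives. Put $A=R/I$, and let $D\subset A$ be the image of the polynomials without constant term. A differential algebra is *prime* if the product of any two nonzero differential ideals is nonzero.

**Theorem 1 (main theorem).** *Every element of $D$ is nilpotent. For all nonzero $a,b\in A$ there is $n\ge0$ with $a\,b^{(n)}\neq0$. In particular, $D$ is a prime differential nilalgebra.*

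The remaining theorems of Pogudin's paper [P] are the following.

**Theorem 2.**

1. *(Ritt's problem.) The least $j$ with $(x^{(i)})^j\in I$ is $(i+1)m-i$.*
2. *If $b\in D$ and $b'=0$, then $b=0$.*
3. *The algebra $D[\partial]$ of differential operators with coefficients in $D$ is prime and nil.*

**Theorem 3.** *Let $\Lambda$ be the Grassmann algebra on the generators $\xi_l^{(j)},\eta_l^{(j)}$, where $1\le l\le m-1$ and $j\ge0$, with the derivation that raises $j$ by one. The differential homomorphism $\varphi\colon R\to\Lambda$ with $\varphi(x)=\sum_l\xi_l\eta_l$ has kernel $I$.*

### Previous proofs

In [P], Theorems 1 and 2(3) are written out for $m=2$, and Theorem 2(2) is credited to Kondratieva. Everything there is deduced from Theorem 3. Its proof reduces a polynomial to Levi's standard monomials [Le], assigns a Grassmann monomial to each of them, and checks triangularity in a monomial order. The simplest version I know is due to Ait El Manssour and Pogudin [AP, §4.1], and it has the same three steps. Primality then needs a further argument inside $\Lambda$.

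There is also a route through representation theory. Over $\mathbb C$, the algebra $A$ is a principal subspace of a simple affine vertex algebra [SF, CLM]. Arakawa, Kawasetsu and Sebag [AKS] use this to prove Theorem 2(1). Primality follows from the same identification and [Li, Proposition 2.6].

### What is new

The main contribution is the proof of Theorem 1 in §2. It uses no embedding, standard monomials, monomial order or induction. The earlier proofs first determine the structure of $A$. This one only combines a linear form that detects $a$ with one that detects $b$. As a result, the primality argument works for every homogeneous ideal in place of $(x^m)$, an extension that is new to my knowledge (§5).

Section 3 proves Theorem 2, also without the embedding. Section 4, which is not needed for Theorems 1 and 2, proves Theorem 3 without standard monomials or a monomial order.

Several ingredients are borrowed.

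- The description of the dual of $A$ by symmetric polynomials is due to Feigin and Stoyanovsky [SF].
- Our symmetrization is a variant of the Feigin–Odesskii shuffle product.
- The finite difference is an elementary form of the degenerations in [FF, §2] and [AP, §4.2].
- The ideals and the shift lemma of §4 come from the vertex-algebraic work of Calinescu, Lepowsky and Milas [CLM]. We apply them directly to $\Lambda$.

### Notation

Put $u_i=x^{(i)}/i!$ and $X(t)=\sum_{i\ge0}u_it^i$. The Taylor map $e^{t\partial}\colon R\to R[[t]]$ is a ring homomorphism that sends $x$ to $X(t)$. Hence $I$ is generated by the coefficients of $X(t)^m$. Also $e^{s\partial}X(t)=X(t+s)$.

Give $u_i$ degree $1$ and weight $i$. The ideal $I$ is homogeneous for both gradings. Write $R_n$ for the part of $R$ of degree $n$, and put $u_\alpha=u_{\alpha_1}\cdots u_{\alpha_n}$ for $\alpha\in\mathbb Z_{\ge0}^n$.

## 2. Proof of the main theorem

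### Nilpotency

The $i$-th finite difference of $X$ is

$$\sum_{j=0}^{i}(-1)^{i-j}\binom ij X(jt)=x^{(i)}t^i+O(t^{i+1}).$$

In $A[[t]]$, each of the $i+1$ summands has $m$-th power zero. By the pigeonhole principle, the sum vanishes when raised to the power $(i+1)(m-1)+1$. Taking the lowest coefficient gives

$$\big(x^{(i)}\big)^{(i+1)(m-1)+1}=0\quad\text{in }A.\tag{1}$$

So $D$ is generated by commuting nilpotent elements, and is nil.

### Linear forms

A symmetric polynomial $F(z_1,\dots,z_n)$ defines a linear form on $R_n$: let $\langle F,u_\alpha\rangle$ be the coefficient of $z^\alpha$ in $F$. Applying the form coefficientwise, we have

$$\langle F,\;X(z_1)\cdots X(z_n)\rangle=F(z_1,\dots,z_n).\tag{2}$$

The space $I\cap R_n$ is spanned by the coefficients of $X(t)^mX(z_{m+1})\cdots X(z_n)$, and is zero if $n<m$. So the form kills $I\cap R_n$ exactly when $F$ vanishes whenever $m$ of its variables are equal. Call such a symmetric polynomial *admissible*.

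If $a\in R_n\setminus I$, then $\langle f,a\rangle\ne0$ for some admissible $f$. Indeed, some weight component of $a$ lies outside $I$. Take a linear form supported in that weight which kills $I\cap R_n$ but not $a$. Its values on the $u_\alpha$ are the coefficients of $f$.

### Primality

Since $\partial$ preserves degree, we may replace $a,b\in A$ by their nonzero components of highest degree. Represent these by

$$a=\sum a_\alpha u_\alpha\in R_p,\qquad b=\sum b_\beta u_\beta\in R_q.$$

Choose admissible $f$ and $g$ with $\langle f,a\rangle=\langle g,b\rangle=1$.

Let $z=(z_1,\dots,z_p)$ and $w=(w_1,\dots,w_q)$. Define a linear form $L$ on $k[z,w]$ by $L(z^\alpha w^\beta)=a_\alpha b_\beta$. Then $L(f(z)g(w))=1$. Fix $N$ so large that $L$ kills every multiple of every $z_i^N$.

Write $w+s=(w_1+s,\dots,w_q+s)$. The coefficient of $z^\alpha w^\beta$ in $\prod_iX(z_i)\prod_jX(w_j+s)$ is $u_\alpha\, e^{s\partial}u_\beta$. So for every symmetric polynomial $F$ in $p+q$ variables, (2) gives the identity in $k[s]$

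$$\sum_{n\ge0}\langle F,\;a\,b^{(n)}\rangle\frac{s^n}{n!}=L\big(F(z,w+s)\big).$$

It therefore suffices to find an admissible $F$ and $c\in k$ with $L(F(z,w+c))\ne0$. Put

$$H(z,w)=\prod_j w_j^N\;\prod_{i,j}(w_j-z_i).$$

Since $H(z,w+s)$ is monic in $s$, so is $L\big(f(z)g(w)H(z,w+s)\big)\in k[s]$. Choose $c\in k$ that is not a root of the latter polynomial. Let

$$G(z,w)=f(z)\,g(w-c)\,H(z,w),$$

and let $F$ be the sum of $G$ over all permutations of its $p+q$ variables.

*The polynomial $F$ is admissible.* Set any $m$ variables of $G$ equal. If all are $z$'s, then $f(z)$ vanishes. If all are $w$'s, then $g(w-c)$ vanishes. Otherwise $H$ vanishes.

*We have $L(F(z,w+c))\neq0$.* A permutation that puts some $z_i$ in the place of some $w_j$ contributes a multiple of $z_i^N$, which $L$ kills. The other $p!\,q!$ permutations fix $G$. Hence

$$L\big(F(z,w+c)\big)=p!\,q!\;L\big(f(z)g(w)H(z,w+c)\big)\ne0.$$

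This proves Theorem 1. ∎

## 3. Proof of Theorem 2

**Part 1.** Let $n=(i+1)(m-1)$, so that $n+1=(i+1)m-i$. By (1), it remains to show that $u_i^n\notin I$.

Split $z_1,\dots,z_n$ into $m-1$ blocks of size $i+1$. Let $G$ be the product of the squared Vandermonde determinants of the blocks. Among any $m$ variables two share a block, so the sum $F$ of all permutations of $G$ is admissible.

Consider the coefficient of $(y_0\cdots y_i)^i$ in

$$\Big(\sum_\sigma \operatorname{sgn}(\sigma)\,y_0^{\sigma(0)}\cdots y_i^{\sigma(i)}\Big)^2.$$

It comes from the pairs $(\sigma,\rho\sigma)$, where $\rho(j)=i-j$. Each pair contributes $\operatorname{sgn}\rho$. Therefore $\langle F,u_i^n\rangle=\pm\, n!\,((i+1)!)^{m-1}\ne0$.

**Part 2.** Suppose that $b\ne0$ and $b'=0$. Let $a$ be the last nonzero power of the nilpotent element $b$. Then $ab^{(n)}=0$ for all $n\ge0$, contrary to Theorem 1.

**Part 3.** Let $E=A[\partial]$, with $\partial a=a\partial+a'$. Take nonzero $P,Q\in E$ with leading terms $a\partial^d$ and $b\partial^e$. Taking the commutator with $\partial$ differentiates coefficients. So the ideal generated by $Q$ contains an operator $Q_n=b^{(n)}\partial^e+\cdots$ for every $n$.

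The coefficient of $\partial^{d+e}$ in $PQ_n$ is $ab^{(n)}$, which is nonzero for some $n$. Thus $E$ is prime, and hence $PExEQ\ne0$. Since $ExE\subset D[\partial]$, the algebra $D[\partial]$ is prime too.

Now let $P\in D[\partial]$. By the Leibniz rule, there is an integer $c\ge1$ such that, for all $n$, the coefficients of $P^n$ are combinations of monomials of degree at least $n$ and weight at most $cn$. Such a monomial has at least $n/2$ factors among $u_0,\dots,u_{2c-1}$. These finitely many elements are nilpotent in $A$, so $P^n=0$ for large $n$. ∎

## 4. Proof of Theorem 3

Put $r=m-1$ and $I_s=I+(u_0^{s+1})$, so that $I_{-1}=R$ and $I_r=I$. For $Q=Q(u_0,u_1,\dots)$, put $Q^+=Q(u_1,u_2,\dots)$.

**Shift lemma** (cf. [CLM, §4]). *If $0\le s\le r$ and $Q\in I_{r-s}$, then $u_0^sQ^+\in I_s$.*

*Proof.* It is enough to check the generators of $I_{r-s}$. We have $X=u_0+tX^+$, so $t^m(X^+)^m\equiv X^m$ modulo $u_0$. This settles the coefficients of $X^m$. Modulo $u_0^{s+1}$, the coefficient of $t^{m-s}$ in $X^m$ is $\binom ms u_0^su_1^{m-s}$. This settles the remaining generator $u_0^{m-s}$. ∎

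Let $\xi_l(t)$ and $\eta_l(t)$ be the Taylor series of $\xi_l$ and $\eta_l$. For $0\le s\le r$, put

$$Y_l=\xi_l(t)\eta_l(t),\qquad Z_s=Y_1+\dots+Y_s+t\,(Y_{s+1}+\dots+Y_r).$$

For a series $Z$ with commuting coefficients, let $P[Z]$ be the result of substituting its coefficients for $u_0,u_1,\dots$ in $P$. Then $\varphi(P)=P[Z_r]$. We prove, for all $0\le s\le r$, that

$$P[Z_s]=0\iff P\in I_s.$$

The $Y_l$ commute and have square zero. Hence $Z_s^m=0$ and $Z_s(0)^{s+1}=0$, which gives $\Leftarrow$.

For $\Rightarrow$, define the *size* of a polynomial as the largest value of degree plus weight among its monomials. Take a counterexample $(P,s)$ with $P$ of least size, and then with $s$ least. Clearly $P$ is not constant.

First, $P\in I_{s-1}$. This is trivial for $s=0$. For $s>0$, the endomorphism of $\Lambda$ defined coefficientwise by $\xi_s(t)\mapsto t\xi_s(t)$ takes $Z_s$ to $Z_{s-1}$. So $P[Z_{s-1}]=0$, and the minimality of $s$ applies.

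We can therefore write $P\equiv u_0^sQ^+$ modulo $I_s$. Since $I$ is homogeneous, we can take $u_0^sQ^+$ of size at most that of $P$. Then $Q$ has smaller size than $P$. By the shift lemma, $Q\notin I_{r-s}$. On the other hand,

$$0=P[Z_s]=s!\;\xi_1\eta_1\cdots\xi_s\eta_s\cdot Q[W],\qquad W=\frac{Z_s-Z_s(0)}{t}.$$

So every Grassmann monomial of $Q[W]$ contains one of $\xi_1,\eta_1,\dots,\xi_s,\eta_s$. The endomorphism

$$\xi_l(t)\mapsto t\xi_l(t),\qquad \eta_l(t)\mapsto t\eta_l(t)\qquad(l\le s)$$

kills these generators, and hence kills $Q[W]$. It takes $W$ to

$$t(Y_1+\dots+Y_s)+Y_{s+1}+\dots+Y_r,$$

which is $Z_{r-s}$ after renumbering the $Y_l$. Thus $Q[Z_{r-s}]=0$, and $(Q,r-s)$ is a smaller counterexample. This is a contradiction. ∎

## 5. Arbitrary homogeneous ideals

**Proposition 4.** *Let $J\subset k[x_1,\dots,x_d]$ be a proper homogeneous ideal. For all nonzero $a,b\in k\{x_1,\dots,x_d\}/[J]$ there is $n$ with $ab^{(n)}\ne0$.*

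*Proof.* Repeat the primality argument of §2, giving each variable a colour in $\{1,\dots,d\}$. Let $X_i(t)$ be the Taylor series of $x_i$. A linear form $\lambda$ in degree $n$, supported in finitely many weights, now corresponds to the family of polynomials

$$F_\gamma(z)=\lambda\big(X_{\gamma_1}(z_1)\cdots X_{\gamma_n}(z_n)\big),\qquad\gamma\in\{1,\dots,d\}^n.$$

The families that arise are those invariant under simultaneous permutation of variables and colours. The form kills $[J]$ exactly when

$$\sum_\delta h_\delta\,F_{(\delta,\gamma)}(t,\dots,t,z_{e+1},\dots,z_n)=0$$

for every homogeneous $\sum_\delta h_\delta x_{\delta_1}\cdots x_{\delta_e}\in J$ with $e\le n$, and all remaining colours $\gamma$.

Choose families $f,g$ detecting $a,b$, and let $L$ also sum over colours. Choose $N$, $H$ and $c$ as before, and put

$$G_{(\gamma,\gamma')}=f_\gamma(z)\,g_{\gamma'}(w-c)\,H(z,w).$$

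This family satisfies the vanishing condition in any $e$ positions. If the positions include both a $z$ and a $w$, then $H$ vanishes. Otherwise the condition is inherited from $f$ or $g$, because $H$ does not depend on the colours. So the symmetrization $F$ of $G$ kills $[J]$. The computation showing $L(F(z,w+c))\ne0$ is unchanged. ∎
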